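\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
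\DeclareMathOperator{\Der}{Der}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Nilpotence of Cartan subalgebras]{Nilpotence of Cartan subalgebras of locally reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cartan subalgebra of a locally reductive Lie algebra is the centralizer of a maximal toral subalgebra. Dan-Cohen, Penkov, and Snyder showed that in a root-reductive Lie algebra such a subalgebra is nilpotent and self-normalizing. They left open whether the converse holds, and whether nilpotence persists in all locally reductive Lie algebras.

We prove the converse, and we show that both implications fail in every simple locally reductive Lie algebra other than $\fsl_\infty$, $\fso_\infty$, $\fsp_\infty$, and the finite-dimensional ones. Each such Lie algebra has a Cartan subalgebra into which all finite-dimensional nilpotent Lie algebras embed, as well as an abelian self-normalizing subalgebra consisting of nilpotent elements. More generally, if $[\fg,\fg]$ is a direct sum of simple Lie algebras, then each of the two implications holds in $\fg$ if and only if $\fg$ is root-reductive.
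\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which the classical definition of a Cartan subalgebra, as a nilpotent self-normalizing subalgebra, remains valid for direct limits of reductive Lie algebras. Neeb and Penkov \cite{NP} defined the Cartan subalgebras of $\fgl_\infty$ as the centralizers of maximal toral subalgebras. They identified them with the locally nilpotent self-normalizing subalgebras whose adjoint representation is locally finite. Dan-Cohen, Penkov, and Snyder \cite{DPS} carried the definition over to all locally reductive Lie algebras and gave several equivalent forms of it, which were later extended to splittable subalgebras in \cite[Appendix]{DaP}. They also proved that Cartan subalgebras are always self-normalizing, and that those of a root-reductive Lie algebra are nilpotent. Two questions are raised at the end of \cite[Section 3]{DPS}. Is every nilpotent self-normalizing subalgebra of a root-reductive Lie algebra a Cartan subalgebra? Is every Cartan subalgebra of a locally reductive Lie algebra nilpotent? We know of no earlier answer to either.

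In Section \ref{sec:root} we answer the first question affirmatively. In fact, a locally nilpotent self-normalizing subalgebra of a root-reductive Lie algebra is a Cartan subalgebra as soon as it satisfies some polynomial identity (Theorem \ref{thm:root}). No local finiteness of the adjoint representation is assumed. This matters, since Cartan subalgebras of $\fso_\infty$ need not have that property \cite[Section 4.2]{DPS}.

In Section \ref{sec:diffuse} we answer the second question negatively. Using the Dynkin index we single out a class of ideals, which we call diffuse. We prove that a locally reductive Lie algebra with a diffuse ideal has a Cartan subalgebra containing a copy of every finite-dimensional nilpotent Lie algebra. Such a Cartan subalgebra is not solvable, and indeed satisfies no identity at all. The same Lie algebra also has an abelian self-normalizing subalgebra which is not a Cartan subalgebra (Theorem \ref{thm:diffuse}). The inclusions in the direct system are not required to be diagonal, nor its terms to be simple.

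Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}. Let $\fg$ be locally reductive, with $[\fg,\fg]$ a direct sum of simple Lie algebras. Then either $\fg$ is root-reductive, and its Cartan subalgebras are exactly its nilpotent self-normalizing subalgebras, or both implications fail in the strong sense just described. In particular, each implication characterizes $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$ among all infinite-dimensional simple locally reductive Lie algebras. For other characterizations of these three among locally simple Lie algebras, by root decompositions and by Poisson ideals, see \cite{PS} and \cite{PP}. For an arbitrary locally reductive Lie algebra we obtain a necessary condition for either implication, but not a complete criterion. The paper ends with two examples, which show that the hypothesis on $[\fg,\fg]$ cannot be dropped from Theorem \ref{thm:main}, and that the necessary condition does not force Cartan subalgebras to be nilpotent.

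\section{Preliminaries}

The ground field is $\C$. We write $\fz_\fk(\fa)$ for the centralizer of $\fa$ in $\fk$. A Lie algebra \emph{satisfies an identity} if some nonzero element of a free Lie algebra vanishes identically on it. Nilpotent and solvable Lie algebras are examples.

Throughout, $\fg$ is a \emph{locally reductive} Lie algebra. This means that $\fg = \bigcup_{i \in \Z_{>0}} \fg_i$, where $\fg_1 \subseteq \fg_2 \subseteq \cdots$ are finite-dimensional reductive subalgebras, each reductive in the next. The Jordan decompositions in the $\fg_i$ are compatible with the inclusions. Thus $x \in \fg$ is semisimple when $\ad x$ is diagonalizable, and nilpotent when $x \in [\fg,\fg]$ and $\ad x$ is locally nilpotent. A \emph{toral} subalgebra is one consisting of semisimple elements, and it is necessarily abelian. For a subalgebra $\fh$, the set of semisimple parts of its elements is denoted $\fh_{ss}$. One calls $\fh$ a \emph{Cartan subalgebra} if it is locally nilpotent and equal to $\fz_\fg(\fh_{ss})$.

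The Lie algebra $\fg$ is \emph{root-reductive} if the $\fg_i$ can be chosen together with Cartan subalgebras $\fh_i$ in such a way that $\fh_i = \fh_{i+1} \cap \fg_i$ and every root space of $\fg_i$ is a root space of $\fg_{i+1}$. In this case $[\fg,\fg]$ is a direct sum of simple Lie algebras, each finite dimensional or isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$ \cite[Theorem 1]{DP1}. Each of the last three is a subalgebra of $V \otimes V_*$, where $V$ and $V_*$ are its natural and conatural modules. It acts on both modules by operators of finite rank.

We use the following results of \cite[Proposition 3.1, Theorems 3.2 and 4.12]{DPS}.

\begin{thm}[\cite{DPS}] \label{thm:DPS}
\begin{enumerate}
\item If $\fh \subseteq \fg$ is a locally nilpotent subalgebra, then $\fh_{ss}$ is a toral subalgebra commuting with $\fh$.
\item The Cartan subalgebras of $\fg$ are the centralizers of its maximal toral subalgebras. They are self-normalizing and contain the Jordan components of their elements.
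\item If $\fg$ is root-reductive, every Cartan subalgebra $\fh$ satisfies $[\fh,[\fh,\fh]] = 0$.
\end{enumerate}
\end{thm}

We also need the Dynkin index; see \cite[\S 2]{Dy} or \cite[Section 2]{DP3}. Equip each finite-dimensional simple Lie algebra with the invariant form for which the coroots of long roots have square length $2$. A homomorphism $\fk \to \fc$ of such Lie algebras pulls the form of $\fc$ back to a multiple $I(\fk,\fc)$ of the form of $\fk$. This \emph{index} is a nonnegative integer. It is $0$ only for the zero map, and it is $1$ for an isomorphism. The index $I_\fk(U)$ of a finite-dimensional $\fk$-module $U$ is defined in the same way from the trace form. It is additive in $U$, it is a positive integer unless $U$ is trivial, and $I_\fk(U) = I(\fk,\fc) I_\fc(U)$ for a $\fc$-module $U$.

If $\fk \subseteq \fg_i$ is a simple subalgebra and $\fc$ is a simple ideal of $\fg_i$, then $I(\fk,\fc)$ refers to the projection of $\fk$ to $\fc$. Distinct simple ideals are orthogonal for every invariant form. Hence, for $j \geq i$ and a simple ideal $\fc'$ of $\fg_j$,
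\begin{equation} \label{eq:index}
I(\fk,\fc') = \sum_{\fc} I(\fk,\fc)\, I(\fc,\fc'),
\end{equation}
where $\fc$ runs over the simple ideals of $\fg_i$.

\section{Self-normalizing subalgebras of root-reductive Lie algebras} \label{sec:root}

The following theorem adds the classical definition to the equivalent conditions of \cite[Theorem 3.2]{DPS}.

\begin{thm} \label{thm:root}
For a subalgebra $\fh$ of a root-reductive Lie algebra $\fg$, the following are equivalent:
\begin{enumerate}
\item $\fh$ is a Cartan subalgebra;
\item $\fh$ is nilpotent and self-normalizing;
\item $\fh$ is locally nilpotent and self-normalizing, and it satisfies an identity.
\end{enumerate}
\end{thm}

The proof rests on a version of Engel's theorem. The inductive choice of operators in it is a familiar device from the theory of polynomial identities, cf. \cite{A}.

\begin{lemma} \label{lem:engel}
Let $\fn$ be a Lie algebra satisfying an identity. Let $M \neq 0$ be an $\fn$-module on which each element of $\fn$ acts as a nilpotent operator of finite rank. Then $M$ has a nonzero invariant vector.
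\end{lemma}

\begin{proof}
Suppose it has none. We claim that $\fn v$ is then infinite dimensional for every nonzero $v \in M$. If not, the annihilator of $v$ in $\fn$ has a complement with a finite basis $x_1, \ldots, x_k$. By the Poincar\'e--Birkhoff--Witt theorem,
$$U(\fn) v \subseteq \C v + x_1 M + \cdots + x_k M.$$
So $U(\fn)v$ is finite dimensional, and Engel's theorem provides a nonzero invariant vector in it. This proves the claim.

Fix $v \neq 0$. We show by induction on $n$ that, for every nonzero multilinear associative polynomial $p(X_1, \ldots, X_n)$, there are $x_1, \ldots, x_n \in \fn$ with $p(x_1, \ldots, x_n) v \neq 0$. For $n = 0$ this is clear. For $n > 0$ write $p = \sum_a X_a p_a$, where $p_a$ does not involve $X_a$, and renumber the variables so that $p_n \neq 0$. Choose $x_1, \ldots, x_{n-1}$ with $v' := p_n(x_1, \ldots, x_{n-1}) v \neq 0$. The space $E := \sum_{a < n} x_a M$ is finite dimensional, so by the claim there is $x_n \in \fn$ with $x_n v' \notin E$. Then $p(x_1, \ldots, x_n) v \in x_n v' + E$ is nonzero.

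On the other hand, linearizing an identity of $\fn$ gives a nonzero multilinear Lie polynomial vanishing on $\fn$. It remains nonzero as an associative polynomial, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
By Theorem \ref{thm:DPS}, (1) implies (2), and (2) obviously implies (3). Assume (3). The toral subalgebra $\ft := \fh_{ss}$ commutes with $\fh$, so $\ft \subseteq \fh$ because $\fh$ is self-normalizing. Therefore $\fh = \ft + \fn$, where $\fn \subseteq [\fg,\fg]$ is the set of nilpotent elements of $\fh$. This set is a subalgebra: $\fh \cap \fg_i$ lies in a Borel subalgebra of $\fg_i$, and $\fn \cap \fg_i$ is the intersection of $\fh$ with the derived algebra of that Borel subalgebra.

Call an $\fn$-module \emph{hypertrivial} if it is the union of a well-ordered ascending chain of submodules which starts at $0$, is continuous at limit ordinals, and has trivial successive quotients. A nonzero hypertrivial module has a nonzero invariant vector. The class of hypertrivial modules is closed under submodules, quotients, extensions, and direct sums. It is also closed under tensor products. Indeed, a chain for $M$ gives a chain in $M \otimes M'$ whose successive quotients are direct sums of copies of $M'$. Applying Lemma \ref{lem:engel} to successive quotients, we see by transfinite induction that every module on which $\fn$ acts by nilpotent operators of finite rank is hypertrivial.

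Let $\ff$ be a simple summand of $[\fg,\fg]$. Then $\fn$ acts on $\ff$ through its projection to $\ff$, which consists of nilpotent elements of $\ff$. If $\ff$ is finite dimensional, it is hypertrivial by the above. Otherwise $\fn$ acts through the same projection on the natural and conatural modules of $\ff$, by nilpotent operators of finite rank. So $\ff \subseteq V \otimes V_*$ is again hypertrivial. Since $\fg/[\fg,\fg]$ is a trivial module, $\fg$ is hypertrivial, and so is its subquotient $\fz_\fg(\ft)/\fh$.

If $y + \fh$ is an $\fn$-invariant vector of $\fz_\fg(\ft)/\fh$, then $[\fh, y] = [\fn,y] \subseteq \fh$, and so $y \in \fh$. Hence $\fz_\fg(\ft)/\fh = 0$, which is (1).
\end{proof}

The identity cannot be omitted from (3). Dimitrov and Penkov \cite{DP2} found a maximal locally solvable subalgebra of $\fgl_\infty$ consisting of nilpotent elements. It is locally nilpotent and self-normalizing, but it is not a Cartan subalgebra.

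\section{Cartan subalgebras of Lie algebras with a diffuse ideal} \label{sec:diffuse}

We first define diffuse ideals and state the theorem of this section. We then show that finite-dimensional subalgebras of a diffuse ideal have large centralizers, and use this in two inductive constructions.

\subsection{Diffuse ideals}

\begin{defn}
A finite-dimensional simple subalgebra $\fk \subseteq \fg$ has \emph{index one} if, for all sufficiently large $j$, we have $I(\fk,\fc) \leq 1$ for every simple ideal $\fc$ of $\fg_j$. An ideal $\fs \subseteq \fg$ is \emph{diffuse} if $\fs = [\fs,\fs] \neq 0$ and $\fs$ contains no subalgebra of index one.
\end{defn}

The direct limit of the maps $\fsl_{2^i} \to \fsl_{2^{i+1}}$, $x \mapsto \mathrm{diag}(x,x)$, is a diffuse ideal of itself. By Lemma \ref{lem:indexone} below, so is every infinite-dimensional simple locally reductive Lie algebra other than $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$.

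\begin{thm} \label{thm:diffuse}
Let $\fg$ be a locally reductive Lie algebra with a diffuse ideal $\fs$.
\begin{enumerate}
\item Some Cartan subalgebra of $\fg$ contains a copy of every finite-dimensional nilpotent Lie algebra. This Cartan subalgebra satisfies no identity.
\item There is an abelian self-normalizing subalgebra of $\fg$ all of whose semisimple elements centralize $\fs$. It is not a Cartan subalgebra.
\end{enumerate}
\end{thm}

For the rest of the section we fix $\fs$, and we let $\fs_i$ be the sum of the simple ideals of $\fg_i$ contained in $\fs$. Then $\fs_i = [\fs \cap \fg_i, \fs \cap \fg_i]$, so the $\fs_i$ are nested and their union is $\fs$. Moreover $\fg_i = \fs_i \oplus \fz_{\fg_i}(\fs_i)$, and we may speak of the $\fs_i$-component of an element of $\fg_i$. A module over a simple ideal of $\fs_j$ is regarded as a module over every subalgebra of $\fg_j$ by means of the projection.

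\subsection{Multiplicities}

\begin{prop} \label{prop:mult}
Let $\fk$ be a simple ideal of $\fs_i$, and let $m \in \Z_{>0}$. There exist $j \geq i$ and a classical simple ideal of $\fs_j$ whose natural module contains $m$ copies of some simple $\fs_i$-module $U$ with $\fk U \neq 0$.
\end{prop}

Set $\fl := \fs_i$. All modules in this subsection are finite dimensional. We call an $\fl$-module \emph{rich} if it contains $U^{\oplus m}$ for some simple $\fl$-module $U$ with $\fk U \neq 0$.

\begin{lemma} \label{lem:rich}
\begin{enumerate}
\item If $X$ is rich and $W \neq 0$, then $X \otimes W$ is rich.
\item Let $N := m(1 + \rank \fl)$. If $\fk X \neq 0$ and the $\fl$-modules $W_1, \ldots, W_N$ have dimension at least $2$, then $X \otimes W_1 \otimes \cdots \otimes W_N$ is rich.
\item Let $\fl \to \fc$ be a homomorphism, nonzero on $\fk$, to a finite-dimensional simple Lie algebra of rank $r > \dim \fl$. Then all but finitely many isomorphism classes of simple $\fc$-modules are rich.
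\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item By adding highest weights one sees that $\fk U \neq 0$ and $W \neq 0$ imply $\fk(U \otimes W) \neq 0$. The assertion follows.

\item By the same remark, it is enough to show that the tensor product of some of the $W_a$ contains $m$ copies of one simple module. This is clear if $m$ of the $W_a$ are trivial. Otherwise more than $m \rank \fl$ of them contain a simple module $L(\lambda_a)$ with highest weight $\lambda_a \neq 0$. After renumbering, there is a simple root $\alpha$ with $\lambda_a(\alpha^\vee) \neq 0$ for $a = 1, \ldots, m+1$. Put $\lambda := \lambda_1 + \cdots + \lambda_{m+1}$. In $L(\lambda_1) \otimes \cdots \otimes L(\lambda_{m+1})$ the weight $\lambda - \alpha$ has multiplicity $m+1$. The only weight above it is $\lambda$, which has multiplicity $1$. So $L(\lambda - \alpha)$ occurs $m$ times.

\item Let $M$ be a simple $\fc$-module with highest weight $\lambda \neq 0$, and let $|\lambda|$ be the largest value of $\lambda$ on a simple coroot. The constants $C_1, C_2, C_3 > 0$ below do not depend on $\lambda$.

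Each simple coroot occurs in at least $r$ positive coroots, namely the sums along the paths in the Dynkin diagram which start at its node. Since all factors in Weyl's dimension formula are at least $1$, we get $\dim M \geq C_1 |\lambda|^r$. Let $x$ be a nonzero element of the image of $\fk$. Then $\fc$ has a basis of conjugates of $x$ under the adjoint group, and these all have the same rank on $M$. As $\fc M = M$, we obtain
$$\dim xM \geq \frac{\dim M}{\dim \fc} \geq C_2 |\lambda|^r.$$

The coordinates of the highest weights of the $\fl$-constituents of $M$ are $O(|\lambda|)$. Thus these constituents fall into $O(|\lambda|^{\rank \fl})$ isomorphism classes. Each has dimension $O(|\lambda|^p)$, where $p$ is the number of positive roots of $\fl$. If $M$ is not rich, the constituents not annihilated by $\fk$ have multiplicity less than $m$, whence
$$\dim xM \leq C_3 |\lambda|^{\dim \fl}.$$
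Since $r > \dim \fl$, the two inequalities bound $|\lambda|$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Let $\fc \subseteq \fs$ be a finite-dimensional simple subalgebra. It does not have index one, so for arbitrarily large $j$ there is a simple ideal $\fc'$ of $\fg_j$ with $I(\fc,\fc') \geq 2$. We have $\fc' \subseteq \fs_j$, since $0 \neq [\fc,\fc'] \subseteq \fs \cap \fc'$. Also $\dim \fc' > \dim \fc$. By iterating and using \eqref{eq:index}, we can make both $I(\fc,\fc')$ and $\rank \fc'$ as large as we wish.

Accordingly, we choose $i < j_0 < \cdots < j_N$ and simple ideals $\fc_a$ of $\fs_{j_a}$, of rank greater than $\max(8, \dim \fl)$, as follows. First take $\fc_0$ with $I(\fk,\fc_0) > 0$. Given $\fc_a$ with $I(\fk,\fc_a) > 0$, let $B_a$ be the sum of the indices $I_{\fc_a}(U)$ over the isomorphism classes of simple $\fc_a$-modules $U$ which are not rich. It is finite by Lemma \ref{lem:rich} (3). Take $\fc_{a+1}$ with $I(\fc_a, \fc_{a+1}) > B_a$. Then $I(\fk,\fc_{a+1}) > 0$ by \eqref{eq:index}.

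We claim that the natural module $U_N$ of $\fc_N$ is rich. Suppose not. Let $U_{a+1}$ be a nontrivial simple $\fc_{a+1}$-module which is not rich, and decompose it over $\fs_{j_a}$ as
$$U_{a+1} = \bigoplus_U U \otimes W_U.$$
Here the $U$ are pairwise nonisomorphic simple $\fc_a$-modules, and the $W_U$ are nonzero modules over the ideal of $\fs_{j_a}$ complementary to $\fc_a$. Each summand is in particular a tensor product of $\fl$-modules, so no $U$ is rich, by Lemma \ref{lem:rich} (1). Since
$$\sum_U I_{\fc_a}(U) \dim W_U = I_{\fc_a}(U_{a+1}) \geq I(\fc_a,\fc_{a+1}) > B_a,$$
there is a summand $U_a \otimes W_{a+1}$ with $U_a$ nontrivial and $\dim W_{a+1} \geq 2$.

Descending in this way from $U_N$, we find that $U_N$ contains the $\fl$-module $U_0 \otimes W_1 \otimes \cdots \otimes W_N$. Since $\fk$ embeds in $\fc_0$, we have $\fk U_0 \neq 0$. So this module is rich by Lemma \ref{lem:rich} (2), a contradiction.
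\end{proof}

\subsection{Centralizers of finite-dimensional subalgebras}

\begin{lemma} \label{lem:embed}
Let $0 \neq z \in \fs_i$ and $m \geq 3$. There exist a simple $\fs_i$-module $U$ with $zU \neq 0$ and an injective homomorphism $\varphi : \fsl(U \otimes \C^m) \to \fs$ with the following properties.
\begin{enumerate}
\item The subalgebra $\fr := \varphi(1 \otimes \fsl_m)$ commutes with $\fs_i$.
\item If $y \in \fg_i$ commutes with $\fr$, then $[y, \varphi(A)] = \varphi([y_U \otimes 1, A])$ for all $A$. Here $y_U$ is the operator on $U$ given by the $\fs_i$-component of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:mult}, with $2m$ in place of $m$, to a simple ideal of $\fs_i$ in which $z$ has a nonzero component. We get a classical simple ideal $\fc$ of some $\fs_j$, $j \geq i$, whose natural module $V$ has an isotypic component $U \otimes M$ with $zU \neq 0$ and $\dim M \geq 2m$.

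If $\fc = \fsl(V)$, choose a submodule $E \cong U \otimes \C^m$ and a complementary submodule $V'$, and set $E' := 0$. If $\fc$ is orthogonal or symplectic, the form restricted to $U \otimes M$ is either zero or the product of an invariant form on $U$ and a symmetric or antisymmetric form on $M$. As $\dim M \geq 2m$, there is in both cases an isotropic submodule $E \cong U \otimes \C^m$. By complete reducibility there is an isotropic submodule $E'$ in duality with $E$, and we set $V' := (E \oplus E')^\perp$.

In all cases $V = E \oplus E' \oplus V'$ as an $\fs_i$-module. Let $\varphi(A) \in \fc$ act by $A$ on $E$, contragrediently on $E'$ if $E' \neq 0$, and by $0$ on $V'$. The formula in (2) then holds for all $y \in \fs_i$, and (1) follows.

It remains to prove that an element $c \in \fg_i$ commuting with $\fs_i + \fr$ commutes with the image of $\varphi$. Since $m \geq 3$, the nonzero spaces among $E$, $E'$, $V'$ are distinct $\fr$-isotypic components of $V$, so $c$ preserves them. By Schur's lemma for $\fs_i \oplus \fr$, it acts on $E$ and on $E'$ by scalars. Hence its projection to $\fc$ commutes with every $\varphi(A)$, and so does $c$.
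\end{proof}

For a subspace $\fa \subseteq \fs$ we consider the double centralizer
$$D(\fa) := \fz_\fg(\fz_\fs(\fa)).$$
Note that $\fa \subseteq \fa'$ implies $D(\fa) \subseteq D(\fa')$. The next proposition supplies the inductive step in both constructions.

\begin{prop} \label{prop:move}
Let $\fa \subseteq \fl$ be finite-dimensional subspaces of $\fs$, and let $y \in \fg \setminus D(\fa)$. Then there exist a subalgebra $\fr \cong \fsl_3$ of $\fz_\fs(\fl)$ and an automorphism $\theta$ of $\fg$, preserving $\fs$ and fixing $\fa$ pointwise, such that $[y, \theta(\fr)] \neq 0$.
\end{prop}

\begin{proof}
Choose $x \in \fz_\fs(\fa)$ with $z := [y,x] \neq 0$. Take $i$ such that $\fl + \C x \subseteq \fs_i$ and $y \in \fg_i$. Then $z \in \fs_i$, and Lemma \ref{lem:embed} with $m = 3$ gives $U$, $\varphi$, and $\fr$. If $[y,\fr] \neq 0$, let $\theta$ be the identity.

Otherwise put
$$w := \varphi(x_U \otimes E_{12}), \qquad t := \varphi(1 \otimes (E_{11} - E_{22})) \in \fr,$$
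where the $E_{ab}$ are matrix units. The element $w$ is nilpotent, and it commutes with $\fa$ because $x$ does. So $\theta := \exp(\ad w)$ is an automorphism preserving $\fs$ and fixing $\fa$. We have $\theta(t) = t - 2w$, and Lemma \ref{lem:embed} (2) gives
$$[y, \theta(t)] = -2 \varphi(z_U \otimes E_{12}) \neq 0. \qedhere$$
\end{proof}

\subsection{A Cartan subalgebra satisfying no identity} \label{sub:cartan}

For $d \geq 2$ let $(e,h,f)$ be a principal $\fsl_2$-triple in $\fsl_d$, so that $e$ is a single Jordan block. In $\fk_d := \fsl(\C^d \otimes \C^d)$ consider the subalgebras
$$\fn_d := \bigoplus_{k=1}^{d-1} \fgl_d \otimes e^k, \qquad
\fm_d := \sum_{k=1}^{d-1} \C\,(1 \otimes e^k) + \fgl_d \otimes e^{d-1}.$$
Both are stable under $\ad(1 \otimes h)$.

\begin{lemma} \label{lem:model}
\begin{enumerate}
\item The centralizer of $\fm_d$ in $\fk_d$ is $\fn_d$.
\item The Lie algebra generated by $\fm_d$ and $1 \otimes f$ contains $\fn_d$.
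\item Every finite-dimensional nilpotent Lie algebra embeds in some $\fn_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
An operator commuting with $1 \otimes e$ has the form $\sum_{k=0}^{d-1} A_k \otimes e^k$. It commutes with $\fgl_d \otimes e^{d-1}$ exactly when $A_0$ is scalar, and it is then traceless exactly when $A_0 = 0$. This is (1).

The powers $e, \ldots, e^{d-1}$ span the highest weight vectors of the principal $\fsl_2$ in $\fsl_d$. So the Lie algebra in (2) contains $1 \otimes \fsl_d$. Since it also contains $\fgl_d \otimes e^{d-1}$, it contains $\fgl_d \otimes \fsl_d \supseteq \fn_d$.

Finally, $E_{ab} \mapsto E_{ab} \otimes e^{b-a}$ embeds the strictly upper triangular $d \times d$ matrices in $\fn_d$. Thus (3) follows from the theorems of Ado and Engel.
\end{proof}

Let $\fK_n$, $\fM_n$, and $\fN_n$ be the direct sums of the $\fk_d$, the $\fm_d$, and the $\fn_d$ over $2 \leq d \leq n$. Let $\fK$, $\fM$, and $\fN$ be the corresponding sums over all $d \geq 2$.

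\begin{proof}[Proof of Theorem \ref{thm:diffuse} (1)]
An \emph{$n$-pair} $(\ft,\psi)$ consists of an injective homomorphism $\psi : \fK_n \to \fs$ and a finite-dimensional toral subalgebra $\ft \subseteq \fs$ commuting with $\psi(\fK_n)$. An $n'$-pair $(\ft',\psi')$ with $n' \geq n$ \emph{extends} it if $\ft' \supseteq \ft$ and $\psi'$ agrees with $\psi$ on $\fN_n$. We do not ask for agreement on $\fK_n$. Every $(n-1)$-pair extends to an $n$-pair, because by Lemma \ref{lem:embed} (1) each $\fs_i$ commutes with a copy of $\fk_n \cong \fsl_{n^2}$ in $\fs$.

Start with the $1$-pair $(0,0)$. Given $(\ft_{n-1},\psi_{n-1})$, choose an $n$-pair $(\ft_n,\psi_n)$ extending it for which $\dim \fz_{\fg_n}(\ft_n)$ is least. Put $\fa_n := \ft_n + \psi_n(\fN_n)$. We claim that
\begin{equation} \label{eq:small}
\fz_{\fg_n}(\ft_n) \subseteq D(\fa_n).
\end{equation}
Suppose $y \in \fz_{\fg_n}(\ft_n) \setminus D(\fa_n)$, and apply Proposition \ref{prop:move} to $\fa_n \subseteq \ft_n + \psi_n(\fK_n)$. Since $\fr$ is spanned by semisimple elements, $[y,\theta(t)] \neq 0$ for some semisimple $t \in \fr$. Now $(\ft_n + \C t, \psi_n)$ is an $n$-pair, and so is its image $(\ft_n + \C\theta(t), \theta \circ \psi_n)$ under $\theta$. The latter extends $(\ft_n,\psi_n)$, and its toral subalgebra does not commute with $y$. This contradicts minimality and proves \eqref{eq:small}.

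Next we show that every semisimple element $y \in D(\fa_n)$ commutes with $\psi_n(\fN_n)$. Let $(E,H,F)$ be the image under $\psi_n$ of the sum over $d \leq n$ of the triples $(1 \otimes e, 1 \otimes h, 1 \otimes f)$. The space $\fa_n$ is stable under $\ad H$. Hence so is $D(\fa_n)$, which is therefore graded by the eigenvalues of $\ad H$. Since $\ft_n + \psi_n(\fM_n) \subseteq \fz_\fs(\fa_n)$, the space $D(\fa_n)$ commutes with $\ft_n$ and with $\psi_n(\fM_n)$. In particular it commutes with $E$, so its degrees are nonnegative. Write $y = y_0 + y_+$, where $y_0 \in D(\fa_n)$ has degree $0$ and $y_+ \in D(\fa_n)$ is a sum of terms of positive degree.

The element $y_0$ commutes with $E$ and $H$, hence with $F$. By Lemma \ref{lem:model} (2) it commutes with $\psi_n(\fN_n)$, and so with $\fa_n$. Further, $y_+ \in [H,\fg] \subseteq \fs$. Choose $j$ with $y_0 \in \fg_j$ and $\fa_n + \C H + \C y_+ \subseteq \fs_j$. The $\fs_j$-component $y_0'$ of $y_0$ lies in $\fz_\fs(\fa_n)$, so $[y_0,y_+] = [y_0',y_+] = 0$. Consequently, for $x \in \psi_n(\fN_n)$,
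$$(\ad y)^k x = (\ad y_+)^k x.$$
This vanishes for large $k$, since $\ad y_+$ raises degrees in $\fs_j$. As $y$ is semisimple, $[y,x] = 0$.

To finish, let $\ft$ be a maximal toral subalgebra of $\fg$ containing $\bigcup_n \ft_n$. The maps $\psi_n$ combine to an embedding $\psi : \fN \to \fs$. Any $y \in \ft$ lies in $\fz_{\fg_n}(\ft_n)$ for all large $n$. By \eqref{eq:small} and what we have just shown, it commutes with $\psi(\fN)$. So the Cartan subalgebra $\fz_\fg(\ft)$ contains $\psi(\fN)$, and Lemma \ref{lem:model} (3) applies. A nonzero Lie polynomial of degree $c$ does not vanish on the free nilpotent Lie algebra of class $c$ on its variables, which is finite dimensional. Hence $\fz_\fg(\ft)$ satisfies no identity.
\end{proof}

\subsection{An abelian self-normalizing subalgebra}

\begin{proof}[Proof of Theorem \ref{thm:diffuse} (2)]
Let $\mathcal{A}$ be the set of finite-dimensional abelian subalgebras of $\fs$ consisting of nilpotent elements. For a subspace $\fa \subseteq \fs$ set
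$$Q(\fa) := \{ y \in \fg : [\fa,[\fa,y]] = 0 \}.$$
Let $\fa_0 := 0$. Given $\fa_{n-1}$, choose $\fa_n \in \mathcal{A}$ containing it for which $\dim (Q(\fa_n) \cap \fg_n)$ is least.

We claim that $Q(\fa_n) \cap \fg_n \subseteq D(\fa_n)$. Suppose $y$ lies in the former space but not in the latter. Proposition \ref{prop:move}, with $\fa = \fl = \fa_n$, yields a subalgebra $\fr' := \theta(\fr) \cong \fsl_3$ of $\fs$ which commutes with $\fa_n$ but not with $y$. Let $Y$ be the $\fr'$-module generated by $y$, which is finite dimensional and nontrivial. The vectors of $Y$ annihilated by $(\ad v)^2$ for all nilpotent $v \in \fr'$ form an $\mathrm{SL}_3$-stable subspace. This subspace is proper, because on a simple module with highest weight $a\omega_1 + b\omega_2 \neq 0$ the principal $\fsl_2$ has highest weight $2(a+b) \geq 2$. Hence $(\ad v)^2 y \neq 0$ for some nilpotent $v \in \fr'$. Then $\fa_n + \C v \in \mathcal{A}$ contradicts the choice of $\fa_n$, and the claim follows.

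Put $\fa := \bigcup_n \fa_n$. The claim and the inclusions $\fa \subseteq \fz_\fs(\fa_n)$ give $Q(\fa) \subseteq \bigcup_n D(\fa_n) \subseteq \fz_\fg(\fa) \subseteq Q(\fa)$. Thus
\begin{equation} \label{eq:Q}
Q(\fa) = \bigcup_n D(\fa_n) = \fz_\fg(\fa).
\end{equation}

Choose nested Cartan subalgebras $\fh_i \subseteq \fg_i$, and let $\ft := \fz_\fg(\fs) \cap \bigcup_i \fh_i$. Since $\fz_\fg(\fs) \cap \fg_i$ is an ideal of $\fg_i$, it meets $\fh_i$ in one of its own Cartan subalgebras. So the toral subalgebra $\ft$ is its own centralizer in $\fz_\fg(\fs)$. We show that
$$\fh := \fz_\fg(\fa + \ft)$$
has the required properties. Note that $\fh \supseteq \fa + \ft$.

Suppose $y$ normalizes $\fh$. Then $[\fa,y] \subseteq \fh$, so $y \in Q(\fa) = \fz_\fg(\fa)$. Similarly $(\ad t)^2 y = 0$ for $t \in \ft$, and so $[t,y] = 0$. Hence $y \in \fh$, and $\fh$ is self-normalizing.

Let $y, z \in \fh$. By \eqref{eq:Q}, $z \in D(\fa_n)$ for some $n$. For all large $j$ the $\fs_j$-component $y'$ of $y$ commutes with $\fa_n$, so $[y',z] = 0$. But $[y',z]$ is the $\fs_j$-component of $[y,z]$. Therefore $[y,z] \in \fz_\fg(\fs) \cap \fh = \ft$. In particular $[y,z]$ is semisimple and commutes with $y$. By Jacobson's lemma, the latter property forces $\ad [y,z]$ to be nilpotent on $\fg_j$. So $[y,z]$ lies both in the center of $\fg_j$ and in $[\fg_j,\fg_j]$, and it vanishes. Thus $\fh$ is abelian.

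Finally, let $y \in \fh$ be semisimple, say $y \in D(\fa_n)$. For large $j$, every eigenspace of $\ad y$ in $\fs_j$ is stable under $\fa_n$. By Engel's theorem it contains a nonzero element of $\fz_\fs(\fa_n)$. This element commutes with $y$, so the eigenvalue is $0$. Hence $y$ centralizes $\fs$. If $\fh$ were a Cartan subalgebra, we would have $\fh_{ss} \subseteq \fh$, and then $\fh = \fz_\fg(\fh_{ss}) \supseteq \fs$. This is impossible, as $\fs$ is not abelian.
\end{proof}

\section{Characterization of root-reductive Lie algebras} \label{sec:main}

\subsection{The case where $[\fg,\fg]$ is a direct sum of simple Lie algebras}

We can now state our main theorem.

\begin{thm} \label{thm:main}
Let $\fg$ be a locally reductive Lie algebra such that $[\fg,\fg]$ is a direct sum of simple Lie algebras. The following are equivalent:
\begin{enumerate}
\item $\fg$ is root-reductive;
\item the Cartan subalgebras of $\fg$ are exactly its nilpotent self-normalizing subalgebras;
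\item every Cartan subalgebra of $\fg$ is nilpotent;
\item every Cartan subalgebra of $\fg$ satisfies an identity;
\item every abelian self-normalizing subalgebra of $\fg$ is a Cartan subalgebra;
\item $\fg$ has no diffuse ideal.
\end{enumerate}
\end{thm}

We need one more lemma. It is a variant of the index argument by which Dimitrov and Penkov describe the locally semisimple subalgebras of $\fgl_\infty$ \cite[Theorem 3.1]{DP3}. An inclusion of classical simple Lie algebras is \emph{standard} if the natural module of the larger one restricts to the natural module of the smaller one, or its dual, plus a trivial module. By \cite[Proposition 2.3 (i)]{DP3}, an inclusion of index $1$ between simple Lie algebras of the same type $A$, $B$, $C$, or $D$ and of ranks greater than $4$ is standard.

\begin{lemma} \label{lem:indexone}
Let $\fk \subseteq \fg$ have index one. Let $\ff$ be the ideal it generates in $\fg$, and for large $j$ let $\ff_j$ be the ideal it generates in $\fg_j$. Assume that no two nonzero ideals of $\fg$ contained in $\ff$ commute. Then for all sufficiently large $j$ the Lie algebra $\ff_j$ is simple, and $I(\ff_j,\ff_{j'}) = 1$ for $j' \geq j$. Moreover, $\ff$ is finite-dimensional simple or isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$.
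\end{lemma}

\begin{proof}
For large $j$, the ideal $\ff_j$ is the sum of the simple ideals $\fc$ of $\fg_j$ with $I(\fk,\fc) = 1$. Suppose there are two of them, $\fc_1$ and $\fc_2$. For a simple ideal $\fc'$ of $\fg_{j'}$ with $j' \geq j$, formula \eqref{eq:index} gives
$$I(\fc_1,\fc') + I(\fc_2,\fc') \leq I(\fk,\fc') \leq 1.$$
So $\fc_1$ and $\fc_2$ generate commuting ideals in each $\fg_{j'}$, and hence in $\fg$, contrary to assumption. Thus $\ff_j$ is simple, and $I(\ff_j,\ff_{j'}) = 1$ by \eqref{eq:index}. If $\ff = \bigcup_j \ff_j$ is infinite dimensional, some infinite subsequence of the $\ff_j$ has constant classical type and ranks greater than $4$. Its inclusions are standard, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:root}, (1) implies (2). Clearly (2) implies (3) and (5), and (3) implies (4). By Theorem \ref{thm:diffuse}, each of (4) and (5) implies (6).

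Assume (6), and let $\ff^a$ be the simple summands of $[\fg,\fg]$. There are at most countably many. Each $\ff^a$ is a perfect ideal of the ideal $[\fg,\fg]$, hence an ideal of $\fg$. It therefore contains a subalgebra of index one. By Lemma \ref{lem:indexone}, $\ff^a$ is the union of nested simple ideals $\ff^a_j$ of $\fg_j$, defined for large $j$, whose inclusions have index $1$. A diagonal argument gives a subsequence of $(\fg_j)$ along which the type of $\ff^a_j$ is eventually constant for every $a$. After passing to it, we have integers $j_a$ such that for $j \geq j_a$ the inclusion $\ff^a_j \subseteq \ff^a_{j+1}$ is either an equality or a standard inclusion between Lie algebras of the same type.

For $j \geq j_a$, the normalizer of $\ff^a_j$ in $\ff^a_{j+1}$ is thus a reductive subalgebra of full rank. Indeed, for a proper inclusion it is $\fsl_{p+q} \cap (\fgl_p \oplus \fgl_q)$, $\fso_p \oplus \fso_{2q}$, or $\fsp_{2p} \oplus \fsp_{2q}$. Let $\fh_j$ be a Cartan subalgebra of $\fg_j$. Its projection to $\ff^a_{j+1}$ is a toral subalgebra of this normalizer. So the projection lies in a Cartan subalgebra of $\ff^a_{j+1}$ which normalizes $\ff^a_j$. Working in each simple ideal of $\fg_{j+1}$ separately, we can therefore choose nested Cartan subalgebras $\fh_j \subseteq \fg_j$ such that $\fh_{j+1}$ normalizes $\ff^a_j$ whenever $j \geq j_a$.

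Set
$$\fg_j' := \fh_j + \sum_{a \,:\, j_a \leq j} \ff^a_j.$$
These are nested reductive Lie algebras with Cartan subalgebras $\fh_j = \fh_{j+1} \cap \fg_j'$. Their union contains $[\fg,\fg]$ and all the $\fh_j$, so it is $\fg$. A root space of $\fg'_j$ is a one-dimensional $\fh_j$-weight space of some $\ff^a_j$. It is preserved by $\fh_{j+1}$, which acts on it by a nonzero weight, so it is a root space of $\fg'_{j+1}$. Hence $\fg$ is root-reductive.
\end{proof}

\begin{cor} \label{cor:simple}
Let $\fg$ be an infinite-dimensional simple locally reductive Lie algebra not isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$. Then $\fg$ has a Cartan subalgebra containing a copy of every finite-dimensional nilpotent Lie algebra. It also has an abelian self-normalizing subalgebra consisting of nilpotent elements.
\end{cor}

\begin{proof}
By Lemma \ref{lem:indexone}, Theorem \ref{thm:diffuse} applies with $\fs = \fg$. The subalgebra in part (2) of that theorem is its own centralizer, so it contains the semisimple parts of its elements. These are central in $\fg$, hence zero.
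\end{proof}

\subsection{The case of an arbitrary locally reductive Lie algebra}

By Theorem \ref{thm:diffuse}, each of the conditions (2)--(5) of Theorem \ref{thm:main} implies (6) with no hypothesis on $[\fg,\fg]$. This has a concrete consequence when $\fg$ is \emph{prime}, that is, when $\fg \neq 0$ and the bracket of any two nonzero ideals is nonzero.

\begin{cor}
Let $\fg$ be a prime locally reductive Lie algebra satisfying one of the conditions (2)--(5) of Theorem \ref{thm:main}. Then $\ff \subseteq \fg \subseteq \Der \ff$, where $\ff$ is finite-dimensional simple or isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$.
\end{cor}

\begin{proof}
The nonzero perfect ideal $[\fg,\fg]$ is not diffuse, so it contains a subalgebra of index one. Lemma \ref{lem:indexone} applies to the ideal $\ff$ generated by this subalgebra, and $\fz_\fg(\ff) = 0$ because $\fg$ is prime.
\end{proof}

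We close with two examples. The first shows that in general (2) does not imply (1), and indeed places no restriction on the locally reductive quotients of a Lie algebra. For any locally reductive $\fg$, let $\tilde{\fg}$ be the Lie algebra of eventually constant sequences $(x_i)$ with $x_i \in \fg_i$. It is exhausted by copies of $\fg_1 \oplus \cdots \oplus \fg_n$, so it is locally reductive, and it maps onto $\fg$. We identify $\fg_i$ with the ideal of sequences supported at $i$.

Let $\fh \subseteq \tilde{\fg}$ be locally nilpotent and self-normalizing, and let $\fp_i \subseteq \fg_i$ be its $i$th projection. Then $\fh$ acts nilpotently on $\fp_i/(\fh \cap \fg_i)$, and it has no nonzero invariants there because it is self-normalizing. So $\fp_i = \fh \cap \fg_i$. An element of $\fg_i$ normalizing $\fp_i$ therefore normalizes $\fh$, so $\fp_i$ is a Cartan subalgebra of $\fg_i$. It follows that $\fh$ is toral, and being its own centralizer it is a Cartan subalgebra. Thus $\tilde{\fg}$ satisfies (2). If $\fg$ is as in Corollary \ref{cor:simple}, then $\tilde{\fg}$ is not root-reductive, since $[\tilde{\fg},\tilde{\fg}]$ has the simple quotient $\fg$.

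The second example shows that in general (6) does not imply (4), even for prime Lie algebras. We use the notation of Subsection \ref{sub:cartan}. Let $W_i := \bigoplus_{2 \leq d \leq i} \C^d \otimes \C^d$, so that $\fK$ acts on $W := \bigcup_i W_i$. Let $P$ be the group algebra of the elementary abelian $2$-group with basis $a_1, a_2, \ldots$, and let $P_i$ be the subalgebra generated by $a_1, \ldots, a_i$. Put $V := W \otimes P$ and $V_i := W_i \otimes P_i$. Let $\ff = \bigcup_i \fsl(V_i) \cong \fsl_\infty$ consist of the traceless matrices with finitely many nonzero entries in the evident basis of $V$. With $\fK$ acting on the first factor and the $a_i$ on the second, define
$$\fg := \ff + \fK + \Span\{a_1, a_2, \ldots\} \subseteq \End V.$$
This is a direct sum of vector spaces. For $i \geq 2$ the subalgebra $\fg_i := \fsl(V_i) + \fK_i + \Span\{a_1, \ldots, a_i\}$ is reductive, and its center acts diagonalizably on $V$. So $\fg$ is locally reductive. The simple ideal $\ff$ has zero centralizer, so it lies in every nonzero ideal. As $\fsl(V_2)$ has index one, $\fg$ is prime and has no diffuse ideal.

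Choose $x_i \in \fM_i$ for $i \geq 2$ so that every member of some basis of $\fM$ occurs infinitely often. Let $u_i \in \End P$ multiply the group elements in $P_i$ by $a_{i+1}$ and annihilate the other group elements. The operator $x_i \otimes u_i \in \fsl(V_{i+1})$ has square zero, and it commutes with $\fN$ and with $a_1, \ldots, a_i$. Put $\gamma_i := 1 + x_i \otimes u_i$, and let $\theta_i$ be conjugation by $\gamma_2 \cdots \gamma_{i-1}$, with $\theta_1 = \theta_2$ the identity. The elements $t_i := \theta_i(a_i)$ satisfy $t_i = \theta_j(a_i)$ for all $j \geq i$, so they span a toral subalgebra $\ft$ commuting with $\fN$.

Let $y \in \fz_\fg(\ft)$, and let $q$ be its component in $\fK + \Span\{a_1, a_2, \ldots\}$. For large $i$ we have $\theta_i^{-1}(y) = q + b_i$ with $b_i \in \fsl(V_i)$, and this element commutes with $\theta_i^{-1}(t_{i+1}) = \gamma_i a_{i+1} \gamma_i^{-1}$. On $V_i \oplus a_{i+1} V_i$ the two operators have the block forms
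$$\begin{bmatrix} q + b_i & 0 \\ 0 & q \end{bmatrix}
\qquad \text{and} \qquad
\begin{bmatrix} -x_i & 1 \\ 1 - x_i^2 & x_i \end{bmatrix}.$$
The upper right block of their commutator gives $b_i = 0$, and the lower right block gives $[q,x_i] = 0$. Hence $q$ commutes with $\fM$. By Lemma \ref{lem:model} (1), $q \in \fN + \Span\{a_1, a_2, \ldots\}$, and so $y = \theta_i(q) \in \fN + \ft$. Therefore $\fz_\fg(\ft) = \ft \oplus \fN$. This is a Cartan subalgebra satisfying no identity, although both $\ff$ and $\fg/\ff$ are root-reductive.

\end{document}
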